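\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title[A sharp threshold for a constrained Willmore energy]{A sharp threshold and an energy gap for the phase field approximation of confined connected Willmore surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
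We study the phase field model of Dondl, Mugnai and R\"oger for the Willmore energy of connected surfaces of given area in a container in $\R^3$. Their upper bound applies to limits in energy of admissible surfaces, and they asked whether every limit with bounded energy is of this kind. We prove that this is true below $32\pi$, twice the energy of a sphere, where we identify the Gamma-limit in every container. It is false at $32\pi$: in a thin spherical shell the diffuse minima stay a fixed distance below the infimum of the sharp interface problem. Without any restriction on the energy, we construct recovery sequences in star-shaped containers for all connected varifolds of the given area with square integrable second fundamental form.
\end{abstract}
\maketitle

\section{Introduction}
A membrane that is much larger than its container has to fold, and different parts of it may come into contact. The inner membrane of a mitochondrion is a standard example. A simple model for this situation is the following problem.
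\begin{quote}
\emph{Find the least Willmore energy of a closed connected surface of area $S$ and arbitrary genus that is embedded in a given open set $\Omega\subset\R^3$.}
\end{quote}
Dondl, Mugnai and R\"oger \cite{DMR} approximated this problem by phase field energies $\E_\eps$, which combine De Giorgi's diffuse Willmore functional with penalties for area and connectedness. Their lower bound, which builds on \cite{RS}, holds for all limits. Their upper bound holds on the class $\Ms_1$ of limits \emph{in energy} of admissible surfaces. They left open whether $\Ms_1$ equals the class $\Ms_0$ of all limits with bounded energy, at least as far as minimizing sequences are concerned. For curves in the plane the two classes agree \cite{DMR11}.

Dondl, Lemenant and Wojtowytsch \cite{DLW} later introduced a penalty for connectedness that is better suited to computation, and the convergence of the phase fields was refined in \cite{DW}. These papers do not enlarge the class on which the limit is known. For the sharp interface problem, M\"uller and R\"oger \cite{MR} and Wojtowytsch \cite{Woj} approximated multiply covered spheres in energy from inside a ball. Rupp and Scharrer \cite{RuSc} proved regularity and smooth approximation for boundaries with less than twice the energy of a sphere, in the absence of constraints. The approximation of general curvature varifolds by smooth surfaces was considered in \cite{AGP}.

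We show that $\Ms_0\neq\Ms_1$ in general and determine the energy at which the two classes start to differ. Below $32\pi$ they coincide in every container, the Gamma-limit is completely determined, and the minima converge. At $32\pi$ the model can converge to a value that no admissible surface comes close to. The example is the doubly covered inner boundary of a spherical shell. Joining its two sheets by catenoids costs almost no energy but adds area, while a hole with a thick rim saves area but costs a fixed amount of energy. The main point is to prove this for every arrangement of necks, whatever the genus.

We also extend the upper bound to an explicit class with no restriction on energy, multiplicity or self-intersections. We replace a curvature varifold by discs in small balls, in the spirit of Simon's comparison argument \cite{Sim}, and then remove the self-intersections by inserting Scherk surfaces. The second idea is borrowed from the gluing of minimal surfaces \cite{Kap}. In our setting no equation has to be solved, but triple points and branch points have to be treated.

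\section{The sharp interface minimization problem}
Let $\Omega\subset\R^3$ be open and bounded, with smooth boundary and outer normal $n$, and let $S>0$. We identify surfaces and integral $2$-varifolds with their area measures. We write $P$ for the projection onto the tangent plane, $A$ for the second fundamental form, $H$ for its trace, and
\[
\W(\mu):=\int|H|^2\,d\mu .
\]
A round sphere thus has energy $16\pi$.

Let $\Ms$ be the class of closed connected embedded $C^2$ surfaces $\Sigma\subset\Omega$ of area $S$ whose enclosed region $E_\Sigma$ lies in $\Omega$. The last condition is automatic if $\Omega$ has no cavities, and in general it is imposed by the boundary condition for the phase fields. A pair $(E,\mu)$ belongs to $\Ms_0$ if there are $\Sigma_k\in\Ms$ with
\[
\chi_{E_{\Sigma_k}}\to\chi_E\ \text{ in }L^1,\qquad \Sigma_k\to\mu\ \text{ as measures},\qquad \sup_k\W(\Sigma_k)<\infty .
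\]
It belongs to $\Ms_1$ if one can also achieve $\W(\Sigma_k)\to\W(\mu)$. These are the classes of \cite{DMR}, where $E\subset\overline\Omega$ is required. Indeed, each cavity lies either inside or outside $E_{\Sigma_k}$, so $E\subset\overline\Omega$ forces $E_{\Sigma_k}\subset\Omega$ for large $k$.

Let $\V$ be the class of compactly supported integral curvature varifolds \cite{Hut} with $A\in L^2(\mu)$. Thus $P$ has a square integrable weak derivative along $\mu$, and
\begin{equation}\label{eq:hut}
\int \dv_\mu X(x,P(x))\,d\mu=-\int H\cdot X(x,P(x))\,d\mu
\end{equation}
for all $C^1$ fields $X(x,P)$, the divergence being computed by the chain rule. We say that a varifold \emph{bounds} a set $E$ if its multiplicity is odd exactly on the reduced boundary $\partial^*E$, up to an $\Ha^2$-null set. We use the following known facts.
\begin{enumerate}
\item[(A)] Integral varifolds with bounded $\W$ that converge as measures converge as varifolds. The limit is integral and $\W$ is lower semicontinuous \cite{All72}. If $\spt\mu$ is compact and $\W(\mu)<\infty$, then $\mu(B_r(x))\le Cr^2\W(\mu)$, the density on $\spt\mu$ lies between $1$ and $\W(\mu)/16\pi$, and blow-ups are stationary cones \cite[Appendix A]{KS}.
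\item[(B)] If $\mu_k$ bounds $E_k$, $\mu_k\to\mu$ with locally bounded first variation, and $\chi_{E_k}\to\chi_E$ in $L^1_{\rm loc}$, then $\mu$ bounds $E$ \cite[Theorem 3.3]{Whi}.
\item[(C)] If $E$ is a bounded set of finite perimeter and $\mu=|\nabla\chi_E|$ satisfies $\W(\mu)<32\pi$, then $\mu\in\V$ \cite[Theorem 1.3]{RuSc}.
\end{enumerate}

We say that $\mu_k\to\mu$ \emph{strongly} if the measures converge, the supports converge in Hausdorff distance, and $\W(\mu_k)\to\W(\mu)$. The following result is proved in Section \ref{sec:rec}.

\begin{prop}\label{prop:dense}
Every $\mu\in\V$ is a strong limit of smooth closed embedded surfaces. If $\spt\mu$ is connected, these can be chosen connected.
\end{prop}

By (B), every $\mu\in\V$ therefore bounds a bounded set $E_\mu$, which is unique up to null sets. Finally, we call a varifold $\mu$ in $\overline\Omega$ \emph{taut} if no deformation within the container decreases its area to first order, that is, if
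\[
\int\dv_\mu X\,d\mu\ge0\quad\text{for all smooth $X$ with $X\cdot n\le0$ on $\partial\Omega$}.
\]
A taut varifold has $H=0$ in $\Omega$. If $\Omega$ is star-shaped with respect to $x_0$, the field $X=x_0-x$ shows that no nonzero varifold is taut.

\section{Diffuse interface approximation and main results}
We recall the model of \cite{DMR}. Phase fields are functions $u\in W^{2,2}_{\rm loc}(\R^3)$ with $u=-1$ outside $\Omega$. With $W(r)=\frac14(1-r^2)^2$ and $c_0=\int_{-1}^1\sqrt{2W}$, put
\[
\mu_\eps:=\frac1{c_0}\Big(\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\Big)dx,\qquad
\Se_\eps(u):=\mu_\eps(\R^3),\qquad
\W_\eps(u):=\frac1{c_0\eps}\int\Big(\eps\Delta u-\frac{W'(u)}\eps\Big)^2dx .
\]
Fix $\sigma,\lambda,\bar\lambda\in(0,1)$ with $\lambda$ small and $\lambda_1:=(1-\lambda)/\bar\lambda<1$. Fix a smooth cut-off function $\widetilde W$ that equals $1$ on $[\lambda-1,1-\lambda]$ and vanishes outside $[-\lambda_1,\lambda_1]$. For $\phi\in W^{1,2}(\Omega)$ let
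\[
\A_{u,\eps}(\phi):=\Big|\int_\Omega\frac{\widetilde W(u)}{\eps}\phi\Big|
+\int_\Omega\Big(\frac{9\widetilde W(\bar\lambda u)}{\eps^{3/2}}+\eps\Big)W(\phi)
+\int_\Omega\Big(\frac{8\widetilde W(\bar\lambda u)}{\eps^{3/2}}+\eps\Big)|\nabla\phi|^2 .
\]
The total energy is
\[
\E_\eps(u):=\W_\eps(u)+\eps^{\sigma-1}\big(\Se_\eps(u)-S\big)^2+\eps^{\frac{\sigma-1}2}\Big(\inf_\phi\A_{u,\eps}(\phi)-\int_\Omega\frac{\widetilde W(u)}\eps\Big)^2 .
\]
We write $u_\eps\to(E,\mu)$ if $u_\eps\to2\chi_E-1$ in $L^1_{\rm loc}$ and $\mu_\eps\to\mu$ as measures. Gamma-limits refer to this convergence. A \emph{recovery sequence} is a family $u_\eps\to(E,\mu)$ with $\E_\eps(u_\eps)\to\W(\mu)$. The following is known.
\begin{enumerate}
\item[(D)] If $\Se_\eps+\W_\eps$ is bounded along $u_\eps$, then a subsequence converges to a pair $(E,\mu)$, where $\mu\ge|\nabla\chi_E|$ is an integral varifold with $\W(\mu)\le\liminf\W_\eps(u_\eps)$. Moreover, $\frac\eps2|\nabla u_\eps|^2-\frac1\eps W(u_\eps)\to0$ in $L^1_{\rm loc}$, and the measures $\mu_\eps$, equipped with the planes $\nabla u_\eps^\perp$, converge to $\mu$ as varifolds. These statements are local \cite{RS}.
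\item[(E)] Every pair in $\Ms_1$ has a recovery sequence \cite{DMR}.
\end{enumerate}

Our first theorem replaces the approximability assumption in (E) by conditions on the varifold itself.

\begin{theorem}[Upper bound]\label{thm:upper}
Let $\mu\in\V$ have mass $S$ and connected support in $\overline\Omega$, and let $E_\mu\subset\overline\Omega$. If $\mu$ is not taut, then $(E_\mu,\mu)\in\Ms_1$. In particular, the Gamma-limit of $\E_\eps$ at $(E_\mu,\mu)$ exists and equals $\W(\mu)$.
\end{theorem}

\begin{cor}\label{cor:star}
If $\Omega$ is star-shaped, this conclusion holds for every $\mu\in\V$ with mass $S$ and connected support in $\overline\Omega$. In particular, every limit of a sequence in $\Ms$ with bounded energy and bounded genus belongs to $\Ms_1$.
\end{cor}

For small energies no assumption on the varifold or the container is needed.

\begin{theorem}[Gamma-limit below $32\pi$]\label{thm:below}
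Let $\mu$ be an integral varifold with $\W(\mu)<32\pi$ and let $E$ be a bounded set. The following are equivalent.
\begin{enumerate}
\item[(a)] There are phase fields $u_\eps\to(E,\mu)$ with $\liminf\E_\eps(u_\eps)<\infty$.
\item[(b)] $(E,\mu)\in\Ms_0$.
\item[(c)] $(E,\mu)\in\Ms_1$.
\item[(d)] $E\subset\overline\Omega$, $\mu=|\nabla\chi_E|$ and $\mu(\R^3)=S$.
\end{enumerate}
The Gamma-limit at $(E,\mu)$ is $\W(\mu)$ if these conditions hold, and $+\infty$ otherwise. Furthermore,
\begin{equation}\label{eq:minima}
\lim_{\eps\to0}\min\{\inf\E_\eps,\,32\pi\}=\min\{\inf\nolimits_\Ms\W,\,32\pi\}.
\end{equation}
\end{theorem}

The number $32\pi$ cannot be increased, and the hypothesis on tautness cannot be dropped from the first assertion of Theorem \ref{thm:upper}.

\begin{theorem}[Energy gap]\label{thm:gap}
There is $h_0>0$ with the following property. Let $0<h\le h_0$, $\Omega=\{1<|x|<1+h\}$, $S=8\pi$, and let $\mu_*$ be the unit sphere with multiplicity two. Then
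\begin{enumerate}
\item[(i)] $\inf_\Ms\W\ge32\pi+h_0$;
\item[(ii)] $(\emptyset,\mu_*)\in\Ms_0\setminus\Ms_1$, and this pair is a limit of spheres in $\Ms$ with bounded energy;
\item[(iii)] $(\emptyset,\mu_*)$ has a recovery sequence.
\end{enumerate}
Consequently,
\[
\lim_{\eps\to0}\,\inf\E_\eps=\min_{\Ms_0}\W=32\pi<\inf_\Ms\W ,
\]
and no limit of minimizers of $\E_\eps$ belongs to $\Ms_1$.
\end{theorem}

Two questions remain open. The pair in Theorem \ref{thm:gap} minimizes $\W$ in $\Ms_0$ and is a limit of asymptotically minimizing phase fields, but we do not know whether a minimizing sequence \emph{in $\Ms$} can lose energy. By Theorem \ref{thm:below} it cannot if $\inf_\Ms\W\le32\pi$. Also, above $32\pi$ we do not determine the Gamma-limit at general taut varifolds or at varifolds outside $\V$.

\section{Construction of a recovery sequence}\label{sec:rec}
In this section we prove Proposition \ref{prop:dense} and Theorem \ref{thm:upper}. We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$.

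\subsection{From varifolds to branched immersions}
We call $\mu$ \emph{regular} in an open set $U$ if it is induced there by a proper smooth map from a surface to $U$ that is an immersion except at isolated branch points. Near a branch point the map is required to be $w\mapsto w^2$ followed by an embedding of a disc. The surface need not be connected or orientable.

\begin{prop}\label{prop:branched}
Every $\mu\in\V$ is a strong limit of varifolds $\mu_k\in\V$ that are regular in $\R^3$ and satisfy $\int|A_k|^2d\mu_k\to\int|A|^2d\mu$.
\end{prop}

It is convenient to work with Gauss graphs, as in \cite{AST}. By \cite{Men}, a varifold $\mu\in\V$ is carried by countably many $C^2$ surfaces, and $A$ agrees almost everywhere with their second fundamental forms. The points $(x,\pm\nu(x))$, with $\nu$ a unit normal, therefore carry an integer rectifiable current $G$ of finite mass in $\R^3\times\Sp$. It has the multiplicity of $\mu$ and is oriented at $(x,\nu)$ by $\nu$. Identity \eqref{eq:hut} holds pointwise for normal fields, and for tangential fields it is Stokes' formula. It is thus equivalent to
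\begin{equation}\label{eq:stokes}
G(d\omega)=0\quad\text{for all smooth forms }\omega=\sum_i a_i(x,\nu)\,dx_i .
\end{equation}
This condition is invariant under diffeomorphisms $\Phi$ of $\R^3$. Hence the image of $\mu$ under $\Phi$ belongs to $\V$, and its second fundamental form is given by
\begin{equation}\label{eq:transf}
\tilde A(D\Phi\,v,D\Phi\,v)=(I-\tilde P)\big(D\Phi\,A(v,v)+D^2\Phi(v,v)\big).
\end{equation}

The proof of Proposition \ref{prop:branched} rests on a replacement lemma.

\begin{lemma}\label{lem:replace}
For each $\Lambda>0$ there are $\kappa_0,C>0$ with the following property. Let $\mu\in\V$ satisfy $\mu(B_{3r})\le\Lambda r^2$ and $\kappa^2:=\int_{B_{3r}}|A|^2d\mu\le\kappa_0^2$. Then there are $\rho\in(r,2r)$ and $\mu'\in\V$ such that $\mu'=\mu$ outside $B_\rho$, $\mu(\partial B_\rho)=0$, $\mu'$ is regular in $B_\rho$, and
\[
\mu'(B_\rho)\le C\mu(B_{3r}),\qquad \int_{B_\rho}|A'|^2d\mu'\le C\kappa^2 .
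\]
If $\mu$ is regular near a compact set $K$, then $\mu'$ can be made regular near $K\cup\overline{B_r}$ by a change inside $B_{3r}$ that is arbitrarily small in $C^1\cap W^{2,2}$.
\end{lemma}

\begin{proof}
Let $r=1$ and let the balls be centered at $0$. For almost every $\rho$ the slice $G_\rho$ of $G$ by $\{|x|=\rho\}$ is an integer rectifiable current of finite mass. By \eqref{eq:stokes} it is a cycle, and $(G\llcorner\{|x|<\rho\})(d\omega)=G_\rho(\omega)$ for the forms $\omega$ appearing there. By \cite[4.2.25]{Fed} it is a sum, with additive mass, of closed Lipschitz curves $(\gamma_i,\nu_i)$. Put $g:=|Px|=|\nu\times x|$. In terms of the arclength of $\gamma_i$, the curves are absolutely continuous and satisfy
\begin{equation}\label{eq:slice}
\gamma_i'=\frac{\nu_i\times\gamma_i}{g},\qquad|\nu_i'|\le|A|\qquad\text{almost everywhere.}
\end{equation}

We first find a sphere that is met transversally. Let $\zeta$ be a radial cut-off function between $B_2$ and $B_3$, and insert $X=\zeta\,Px/(c^2+g^2)$ in \eqref{eq:hut}, with $0<c<1$. Its divergence is $2\zeta c^2(c^2+g^2)^{-2}+O(1+c^{-2}|A|)$. Hence
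\[
\mu(B_2\cap\{g<2c\})\le C(c^2+\kappa).
\]
By the coarea formula we can choose $\rho\in(1,2)$ such that the curves have total length at most $C\mu(B_3)$ and
\begin{equation}\label{eq:goodradius}
\sum_i\int_{\gamma_i}|A|^2\le C\kappa^2,\qquad
\sum_i\int_{\gamma_i\cap\{g<2c\}}\frac{1+|A|}{g}\le C(c^2+\kappa).
\end{equation}
We fix $c$ small and then $\kappa_0\ll c^2$. On each curve $\nu_i$ oscillates by at most $C\kappa$. So does $g^2=\rho^2-(\nu_i\cdot\gamma_i)^2$, because $(\nu_i\cdot\gamma_i)'=\nu_i'\cdot\gamma_i$.

Suppose that $g<c$ somewhere on $\gamma_i$. Then $g<2c$ on all of $\gamma_i$. Since $|g'|\le C(1+|A|)$, the second bound in \eqref{eq:goodradius} shows that $g$ has no zeros. By \eqref{eq:slice} the same bound gives $\int|\gamma_i''|\le C(c^2+\kappa)$, which is impossible for a closed curve. Thus $g\ge c$ on every curve.

It follows from \eqref{eq:slice} that $\gamma_i$ winds monotonically $m_i\ge1$ times around the axis $\nu_i(0)$ and has length at least $cm_i$. In particular $\sum m_i\le C$. We can therefore choose a vector $e$ such that $\nu_i\cdot e$ has no zero on any curve. We keep the curves with $\nu_i\cdot e>0$. The rest of $G_\rho$ is their image under $\nu\mapsto-\nu$, with reversed orientation.

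We now fill in each remaining curve. Rotate so that $\nu_i(0)=e_3$, and use the map
\[
\Xi(y,z)=\big(\sqrt{\rho^2-z^2}\,y,\,z\big),
\]
which sends the cylinder $\{|y|<1\}$ to $B_\rho$ and preserves horizontal planes. The curve and the planes $\nu_i^\perp$ along it prescribe a height $z(\vartheta)$ and a radial slope $b(\vartheta)$ over the $m_i$-fold unit circle. Both $dz/d\vartheta$ and $b$ are smooth functions of $(\gamma_i,\nu_i)$ that vanish for $\nu_i=e_3$. Hence
\[
\|z-z(0)\|_{W^{2,2}}+\|b\|_{W^{1,2}}\le C\|\nu_i'\|_{L^2}.
\]
By the trace theorem these are the Cauchy data of a function $v$ on the $m_i$-fold unit disc that is smooth in the interior, equals $z(0)$ for $|y|\le\frac12$, and satisfies $\|v-z(0)\|_{C^1\cap W^{2,2}}\le C\|\nu_i'\|_{L^2}$. The flat $m_i$-fold disc in the middle can be parametrized with $m_i-1$ simple branch points. Let $D_i$ be the image under $\Xi$ of the graph of $v$, and put
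\[
\mu':=\mu\llcorner(\R^3\setminus B_\rho)+\sum_iD_i .
\]
The Gauss graphs of the $D_i$ have total boundary $G_\rho$. So \eqref{eq:stokes} holds for $\mu'$, and the estimates follow from \eqref{eq:goodradius}.

For the last assertion, choose $\rho$ such that the regular part of $\mu$ meets $\partial B_\rho$ transversally and away from its branch points. The part of $G_\rho$ over a neighborhood of $K$ is then covered by finitely many smooth arcs or loops that follow the sheets of $\mu$. We subtract these from $G_\rho$, decompose the remainder into arcs and loops by \cite[4.2.25]{Fed}, and concatenate. With this choice of the curves, each sheet near $K$ is continued across $\partial B_\rho$ by one of the discs, as a graph of class $C^1\cap W^{2,2}$. It remains to mollify these graphs near the seams.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:branched}]
Fix $\eta>0$. We first cover most of $\mu$ by balls in which the replacement hardly changes the energy. The constant in Lemma \ref{lem:replace} is then harmless on the rest.

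For $\mu$-almost every point, say $0$, there is a tangent plane $T=\R^2\times\{0\}$ of some multiplicity $\Theta$, and $0$ is an $L^2$-Lebesgue point of $P$ and $A$. Write $A(0)(v,v)=(v\cdot Bv)e_3$, and let $\Phi$ be the time-one flow of the field $\frac12(x_3Bx',-x'\cdot Bx')$. This map preserves all spheres about $0$. By \eqref{eq:transf} the image $\tilde\mu$ of $\mu$ satisfies
\[
|\tilde A|\le C\big(|A-A(0)|+|P-P(0)|+|x|(1+|A|)\big),
\]
so that $\int_{B_{3r}}|\tilde A|^2d\tilde\mu=o(r^2)$. Apply Lemma \ref{lem:replace} to $\tilde\mu$. Any limit of the resulting varifolds, rescaled by $1/r$, is stationary and equals $\Theta T$ outside a ball. By the convex hull property and the constancy theorem it equals $\Theta T$. Transforming back with $\Phi^{-1}$, we obtain a replacement $\mu'$ of $\mu$ in $B_\rho$ with
\[
\mu'(B_\rho)=\mu(B_\rho)+o(r^2),\qquad\int_{B_\rho}\big(|P'-P(0)|^2+|A'-A(0)|^2\big)d\mu'=o(r^2).
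\]
For small $r$, the mass and the integrals of $|H|^2$ and $|A|^2$ thus change by at most $\eta\mu(B_\rho)$.

By the Vitali--Besicovitch theorem we find finitely many such balls, with disjoint closures and radii less than $\eta$, such that the uncovered part $K$ of $\spt\mu$ satisfies $\int_K(1+|A|^2)d\mu<\eta$. Replacing $\mu$ in all of them gives $\mu_1\in\V$, which is regular in $\R^3\setminus K$ and equals $\mu$ on $K$.

Let $\{x_j\}$ be a maximal $r$-separated subset of $K$, and let $U$ be the $3r$-neighborhood of $K$. For small $r$ we have $\int_U(1+|A_1|^2)d\mu_1<\eta$. The balls $B_r(x_j)$ cover $K$, and the balls $B_{3r}(x_j)$ fall into a universally bounded number of disjoint families. We apply Lemma \ref{lem:replace}, including its last assertion, to one family after the other. We use the value of $\Lambda$ that (A) provides for the energy $\W(\mu)+1$.

Up to arbitrarily small errors, each family multiplies the two quantities
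\[
\int_U(1+|A|^2)\qquad\text{and}\qquad\sup_x\int_{B_{3r}(x)}|A|^2
\]
by at most a constant. So if $\eta$ and then $r$ are small, the hypotheses of the lemma hold at every stage. The final varifold is regular everywhere. It equals $\mu_1$ outside $U$ and satisfies $\int_U(1+|A|^2)\le C\eta$. Now let $\eta\to0$.
\end{proof}

\subsection{From branched immersions to embeddings}
For $0<\theta<\pi/2$, $\alpha=\cos\theta$ and $\beta=\sin\theta$, Scherk's singly periodic minimal surface is
\[
\Sch_\theta:=\big\{(\xi,Y,Z):\ \alpha^2\cosh(Y/\alpha)-\beta^2\cosh(Z/\beta)=\cos\xi\big\}.
\]
It is embedded, and $\int|A|^2=8\pi$ on each period. It is even in $Y$ and in $Z$, and the map $(\xi,Y,Z)\mapsto(\xi+\pi,Z,Y)$ takes it to $\Sch_{\pi/2-\theta}$.

In the quadrant $Y,Z>0$ write $(Y,Z)=\tau(\alpha,\beta)+k(-\beta,\alpha)$. Put $b(\theta):=2\alpha\beta\log(\alpha/\beta)$ and $k=b+\alpha\beta w$. The equation becomes
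\[
\alpha^{2\alpha^2}\beta^{2\beta^2}\big(e^{-\beta^2w}-e^{\alpha^2w}\big)=2e^{-\tau}\cos\xi+O(e^{-2\tau}),
\]
and the factor on the left lies in $[\frac12,1]$. By the implicit function theorem there is a universal $R$ such that $\Sch_\theta$ consists of a \emph{core}, at bounded distance from the axis, and of four \emph{wings}. These are the reflections of the graph
\[
k=b(\theta)+g(\theta,\xi,\tau),\qquad\tau\ge R .
\]
The function $g$ and its derivatives in $(\xi,\tau)$ are $O(\alpha\beta e^{-\tau})$. Derivatives involving $\theta$ are $O(e^{-\tau})$, locally uniformly in $\theta$.

Now let $I$ be a compact interval and let $\theta:I\to(0,\pi/2)$ be smooth. Let $\Psi(s,y,z)$ be a diffeomorphism defined near $I\times\{0\}$ whose differential is orthogonal along this axis. It maps $\{|z|\cos\theta(s)=|y|\sin\theta(s)\}$ to two sheets that cross along a curve. Given a smooth function $a>0$ on $I$, put $p:=a^2$ and choose a \emph{phase} $\xi(s)$ with $\xi'=1/p$. Consider the set
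\[
\big\{(s,y,z):\ (\xi(s),\,y/p(s),\,z/p(s))\in\Sch_{\theta(s)}\big\}.
\]
We cut off its wings, replacing them by the graphs of
\[
f(s,t):=\chi(t/a)\,p\,\big(b(\theta)+g(\theta,\xi,t/p)\big),\qquad t\ge Rp .
\]
We call the image of the result under $\Psi$ a \emph{tower}. For small $a$ it is embedded, because each wing stays in its open quadrant. It agrees with the two sheets outside the tube $\Psi(\{y^2+z^2<4a^2\})$.

\begin{lemma}\label{lem:tower}
If $a+|a'|+a|a''|\le\kappa$ and $\kappa$ is small, then the part of the tower inside the tube satisfies $\int(1+|H|^2)\le C\kappa$. Here $C$ and the bound on $\kappa$ depend on $I$, $\Psi$ and $\theta$. If $\theta$ is constant, they do not depend on its value.
\end{lemma}

\begin{proof}
We have $|p'|\le2\kappa a$ and $|p''|\le C\kappa$. Consider one period of the core, and let $p_0=a_0^2$ and $\theta_0$ be values of $p$ and $\theta$ on it. After scaling by $1/p_0$ and a rigid motion, it is the image of a period of the core of $\Sch_{\theta_0}$ under a map that is $C\kappa a_0$-close to the identity in $C^2$. Its energy is thus at most
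\[
C\kappa^2p_0\int(1+|A|^2)\le C\kappa^2p_0,
\]
where the integral is taken over a period of that core. Its area is at most $Cp_0^2$. The sum of the numbers $p_0$ over all periods is bounded.

On a wing we use the coordinates $s$, $t$ and the height. In these coordinates the metric is smooth and differs from the Euclidean one by $O(t)$ on the wing. Therefore
\[
|H|\le|M(\nabla f):D^2f|+C(1+t|D^2f|),
\]
where $M(\nabla f):D^2f$ is the Euclidean mean curvature operator. For $t\le a/2$, with derivatives of $g$ taken in $(\xi,\tau)$,
\[
\nabla f=\nabla g+O(|p'|+p),\qquad D^2f=p^{-1}D^2g+O\big(1+|p'|p^{-1}e^{-t/2p}\big).
\]
Since $M(\nabla g):D^2g=0$, we obtain $|H|\le C(1+|p'|p^{-1}e^{-t/2p})$. For $a/2\le t\le2a$ the second derivatives of $f$ are bounded, because $p=a^2$. So the wings contribute at most
\[
C\int_I\Big(a+\frac{p'^2}{p}\Big)ds=C\int_I(a+4a'^2)\,ds\le C\kappa .
\]
If $\theta$ is constant, no derivatives in $\theta$ occur, and all bounds used are uniform.
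\end{proof}

We need one more model surface, a flattened catenoid as in \cite{Woj}. For large $L$ let
\begin{equation}\label{eq:neck}
N_L:=\{|y_3|=v(|y'|),\ |y'|\ge1\},\qquad v(1)=0,\quad v'(r)=\frac{\chi(r/L)}{\sqrt{r^2-1}} .
\end{equation}
It consists of two parallel planes for $|y'|\ge L$, and $\W(N_L)\le CL^{-2}$.

\begin{proof}[Proof of Proposition \ref{prop:dense}]
By Proposition \ref{prop:branched} we may start from a branched immersion of a closed surface. By lower semicontinuity it suffices to make it embedded with an arbitrarily small change of the measure and its support, and an arbitrarily small increase in energy. We shall use that a smooth disc can be made planar near a point by a change that is small in $C^1$, bounded in $C^2$ and supported near that point. Such a change has small cost.

\emph{Step 1: Branch points.} After flattening and a small generic local translation, each branch value is the center of a small ball $B_{10\delta}$ in which the surface is just a doubly covered flat disc. Choose coordinates $(s,y,z)$ in which this disc lies in $\{z=0\}$, and write $D_r$ for the concentric discs. Let $\psi(s)$ be smooth, positive for $s<-2\delta$ and zero otherwise. Let $w$ be $\sqrt{y^2+\psi(s)^2}$ multiplied by a cut-off function between $D_{6\delta}$ and $D_{8\delta}$. We replace the double disc by $\{z=\pm w\tan\theta\}$ with a small constant $\theta$. Outside $D_{3\delta}$ this is a smooth immersed annulus that fits the old surface. Over $D_{6\delta}\cap\{s\ge-2\delta\}$ it consists of two planes crossing along the $s$-axis.

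On $[-\delta,0)$ we insert a tower with $a=\kappa|s|$ and $\xi(-\delta)=\pi$. It has infinitely many periods near $s=0$, which we call its \emph{tip}, and it will be corrected there in Step 3. By Lemma \ref{lem:tower} it costs at most $C\kappa$, uniformly in $\theta$. We fix $\kappa$ small.

Define $s_1$ by $\xi(s_1)=\pi+1$. For $-\delta\le s\le s_1$ we have $\cos\xi\le-\cos1$. The equation of $\Sch_\theta$ shows that the tower there consists of two graphs $z=\pm v$, with $v>0$ and $v\to0$ in $C^2$ as $\theta\to0$. So over $D_{3\delta}\cap\{s<s_1\}$ the whole surface has the form $z=\pm v$. The function $v$ is smooth and positive off the two segments $[-2\delta,-\delta]\times\{0\}$ and $\{-\delta\}\times[-\frac\delta4,\frac\delta4]$. Take a cut-off function $\zeta$ that is supported in this region, is independent of $\theta$, and equals $1$ near the two segments. Replace $v$ by $(1-\zeta)v+\zeta\theta$. This ends the tower in two disjoint smooth sheets. The energy in $B_{10\delta}$ is now at most $C\kappa+o(1)$ as $\theta\to0$, and we fix $\theta$ small.

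\emph{Step 2: Triple points.} We perturb the surface outside the parts lying over the discs $D_{5\delta}$, so that it has only transversal double curves and finitely many triple points. We flatten the three sheets near each triple point, so that they are planes $P_1,P_2,P_3$ in a small ball. On a short segment $(-\delta,\delta)$ of $P_1\cap P_2$ around the triple point we insert a tower with $a=\kappa a_0$. Here $a_0>0$ is smooth, constant near $0$, and equal to $\delta-|s|$ near the two tips $\pm\delta$. For small $\kappa$ the tube meets $P_3$ only where $a$ is constant. Adding a constant to the phase translates this part of the tower along the axis, which is transversal to $P_3$. By Sard's theorem, almost every choice of the constant makes the tower transversal to $P_3$. The triple point has thus been removed at cost $C\kappa$.

\emph{Step 3: Double curves.} The remaining self-intersections form finitely many disjoint smooth curves. Each is either closed or an arc between two tips. Let $c(s)$ be such a curve, parametrized by arclength, and prolong it slightly past its tips along the axes of the towers. Let $e_\pm(s)$ be unit conormals of the two sheets, enclosing the angle $2\theta(s)$, and let $\exp^\pm$ be the exponential maps of the sheets. Past a tip, the sheets are understood to be the two original planes. The map
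\[
\Psi\big(s,(t_++t_-)\cos\theta,(t_+-t_-)\sin\theta\big):=\exp^+_{c(s)}(t_+e_+)+\exp^-_{c(s)}(t_-e_-)-c(s)
\]
has the properties required above, and it is an isometry near the tips.

We insert a tower along $c$ with $a$ equal to a very small constant $a_*$. Near a tip, placed at $s=0$ with the old tower on $s<0$, we use $a(s)=a_*\bar a(\kappa s/a_*)$. Here $\bar a>0$ is a fixed smooth function with $\bar a(t)=|t|$ for $t\le-2$ and $\bar a(t)=1$ for $t\ge0$. This joins the old tower smoothly, changes it only for $|s|\le2a_*/\kappa$, and preserves its bound $C\kappa$.

In order to fit the tower at the other end of $c$, or to close up, the total phase $\int a^{-2}ds$ must have a prescribed value modulo $2\pi$. This includes the case that the labels of the sheets have changed, by the symmetries of $\Sch_\theta$. We achieve it by changing $a$ by a relative amount $O(a_*^2)$ on a fixed subinterval. For small $a_*$ the tubes are disjoint and meet no other sheets. We obtain a smooth closed embedded surface, at an additional cost $O(a_*)$.

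\emph{Step 4: Connectedness.} Suppose that $\spt\mu$ is connected and that an embedded approximation $\Sigma$ is at Hausdorff distance $d$ from it. It has at most $\W(\Sigma)/16\pi$ components. If there are several, the two closest ones are at distance at most $2d$. Translate one of them along a shortest segment until the gap is $t$. Magnified by $1/t$, the surface near the gap converges smoothly to two parallel planes as $t\to0$. So we can glue in a scaled copy of $N_L$ at cost $\W(N_L)+o(1)$. After a bounded number of such steps the surface is connected.
\end{proof}

\subsection{Area and confinement}
\begin{proof}[Proof of Theorem \ref{thm:upper}]
We first increase the area by a small bump, following an idea of \cite{MR}. Let $x_0$ be a Lebesgue point of $P$ and $H$ at which $\mu$ has a tangent plane $T$ of multiplicity $\Theta$. Let $\nu_0$ be a unit normal to $T$. If $x_0\in\partial\Omega$, then $T$ is tangent to $\partial\Omega$ and we take $\nu_0=-n(x_0)$. Let $\psi\ge0$ be smooth, compactly supported and positive at $0$. Put
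\[
f(x):=\Lambda\rho^2\psi\big((x-x_0)/\rho\big),\qquad\Psi_s(x):=x+sf(x)\nu_0,\quad0\le s\le1 .
\]
For small $\rho$ these diffeomorphisms map $\overline\Omega$ into itself. The tangential Jacobian of $\Psi_1$ is
\[
1+\dv_\mu(f\nu_0)+\tfrac12|(I-P)\nu_0|^2|P\nabla f|^2+O(|\nabla f|^3).
\]
So $\Psi_1$ changes the mass by
\[
\Theta\rho^4\int_T\Big(\frac{\Lambda^2}2|\nabla_T\psi|^2-\Lambda\psi\,H(x_0)\cdot\nu_0\Big)+o(\rho^4).
\]
This is positive if $\Lambda$ is large and $\rho$ is small. By \eqref{eq:transf}, the images of $\mu$ under $\Psi_s$ converge strongly to $\mu$ as $\rho\to0$, uniformly in $s$.

Since $\mu$ is not taut, there is a field $X$ with $\int\dv_\mu X\,d\mu<0$ and $X\cdot n\le0$ on $\partial\Omega$. After a small perturbation we may assume $X\cdot n<0$. Its flow $\Phi_t$ maps $\overline\Omega$ into $\Omega$ for $t>0$. For small $t$, the image of $\mu$ under $\Phi_t\circ\Psi_s$ has mass less than $S$ if $s=0$ and greater than $S$ if $s=1$. For some $s$ its mass is $S$.

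Hence $\mu$ is a strong limit of varifolds in $\V$ that have mass $S$ and connected support inside $\Omega$. We approximate each of them by Proposition \ref{prop:dense} and correct the area by a dilation that tends to the identity. A diagonal sequence gives connected embedded surfaces $\Sigma_k\subset\Omega$ of area $S$ that converge strongly to $\mu$. By (B) their enclosed regions converge to $E_\mu\subset\overline\Omega$, so $\Sigma_k\in\Ms$ for large $k$. Thus $(E_\mu,\mu)\in\Ms_1$. The last assertion follows from (D) and (E).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:star}]
A star-shaped container has no cavities and contains no nonzero taut varifold. For a sequence of bounded genus and energy, the Gauss--Bonnet theorem bounds $\int|A|^2$. The limit then belongs to $\V$ by Hutchinson's compactness theorem \cite{Hut}. Its support is connected by \cite{Woj}, and the limit of the enclosed regions is $E_\mu$ by (B).
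\end{proof}

\section{The Gamma-limit below the threshold}
The lower bound for the energy is contained in (D). To identify the domain of the Gamma-limit we need to know that a sheet of multiplicity one separates the two phases. For critical points this is part of \cite{HT}. We give a proof under a bound on $\W_\eps$ only. It uses Allard's strong constancy lemma \cite{All86} in the following form: if $f_k\ge0$ converge as measures on $\R^2$, and $\nabla f_k=\dv X_k+b_k$ with $X_k,b_k\to0$ in $L^1_{\rm loc}$, then $f_k$ converges in $L^1_{\rm loc}$ to a constant.

\begin{lemma}\label{lem:parity}
Let $u_\eps\to(E,\mu)$ with $\Se_\eps+\W_\eps$ bounded. Then $\mu$-almost every point of multiplicity one belongs to $\partial^*E$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a point at which $\mu$ has a tangent plane of multiplicity one, $E$ has density $0$ or $1$, and the limit of the diffuse Willmore measures has no atom. Put $v_\eps:=-\eps\Delta u_\eps+\eps^{-1}W'(u_\eps)$. After a blow-up, a diagonal argument and possibly a change of sign, we may assume that
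\[
u_\eps\to-1\ \text{ and }\ \eps^{-1}v_\eps^2\to0\ \text{ in }L^1_{\rm loc}(\R^3),\qquad\mu_\eps\to\Ha^2\llcorner\{x_3=0\}.
\]
By (D), $\eps|\partial_iu_\eps|^2\to0$ in $L^1_{\rm loc}$ for $i=1,2$. The energy density $e_\eps=\frac\eps2|\nabla u_\eps|^2+\eps^{-1}W(u_\eps)$ satisfies
\[
\nabla e_\eps=\dv(\eps\nabla u_\eps\otimes\nabla u_\eps)+v_\eps\nabla u_\eps .
\]
So the constancy lemma applies to $f_\eps(x'):=\int\chi(|x_3|/4)\,e_\eps\,dx_3$, and $f_\eps\to c_0$ in $L^1_{\rm loc}$.

Fix $\eta>0$ with $2\int_{-1+\eta}^{1/4}\sqrt{2W}>c_0+\eta$. For all $x'$ in a given disc, except for a set whose measure tends to zero, we have $f_\eps(x')<c_0+\eta$, and $u_\eps(x',\cdot)$ takes values below $-1+\eta$ in both $(1,2)$ and $(-2,-1)$. For these $x'$ the Modica--Mortola inequality gives $u_\eps\le\frac14$ on $\{|x_3|\le1\}$. The exceptional lines carry vanishing energy, since $f_\eps$ converges in $L^1_{\rm loc}$. Thus
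\begin{equation}\label{eq:upperpart}
\mu_\eps\big(B_1\cap\{u_\eps>\tfrac14\}\big)\to0 .
\end{equation}

Let $\psi(r)=1+r$ for $r\le\frac14$, let $\psi(r)=0$ for $r\ge\frac12$, and let $\psi$ be affine in between. We multiply $v_\eps$ by $\zeta\psi(u_\eps)$, with $0\le\zeta\in C^1_c(B_1)$, and integrate by parts. Using $\psi^2\le CW$ and the equipartition of energy in (D), we find
\[
\frac1\eps\int\zeta\,(2\psi'W+\psi W')(u_\eps)\,dx\to0 .
\]
For $r\le\frac14$ we have $2\psi'W+\psi W'=2W\frac{1-3r}{1-r}\ge\frac23W$. For all other $r$ this expression is at least $-CW$. Together with \eqref{eq:upperpart} this gives $\eps^{-1}\int\zeta W(u_\eps)\to0$. By equipartition $\mu_\eps$ tends to zero in $B_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
Condition (c) implies (b), and it implies (a) by (E). Either of (a) and (b) gives $E\subset\overline\Omega$, $\mu(\R^3)=S$ and $\mu\ge|\nabla\chi_E|$. By (A) the density of $\mu$ is less than $2$, so its multiplicity is one. Now Lemma \ref{lem:parity} in case (a), and (B) in case (b), give (d).

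Assume (d). Then $\mu\in\V$ by (C), and $E=E_\mu$. The support of $\mu$ is connected, since by (A) each of two separated parts would have energy at least $16\pi$. By Theorem \ref{thm:upper} it remains to show that $\mu$ is not taut.

Choose the origin such that $|x|$ attains its maximum on $\spt\mu$ at a single point $x_0$. Suppose first that $x_0\in\partial\Omega$. A tangent cone of $\mu$ at $x_0$ is stationary and lies in a half-space. It is therefore the boundary plane of this half-space, with multiplicity one. Applying this to both $\Omega$ and $B_{|x_0|}$, we see that $n(x_0)=\pm x_0/|x_0|$. With the minus sign, the set $E\subset\overline\Omega\cap\overline{B_{|x_0|}}$ would have density zero at $x_0$, contradicting (B). So in every case $x\cdot n>0$ at all points of $\partial\Omega$ near $x_0$.

Let $\psi$ be smooth and nondecreasing, zero up to $|x_0|-\tau$ and positive afterwards. The field $X=-\psi(|x|)x$ satisfies
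\[
\int\dv_\mu X\,d\mu\le-2\int\psi\,d\mu<0 .
\]
For small $\tau$ we can cut it off outside a small neighborhood of $x_0$ without changing it near $\spt\mu$. Then $X\cdot n\le0$ on $\partial\Omega$. Hence $\mu$ is not taut, and (c) holds.

The value of the Gamma-limit now follows from (D) and (E). By (E) we also have $\limsup\inf\E_\eps\le\inf_\Ms\W$. Conversely, suppose that $\ell:=\liminf\inf\E_\eps<32\pi$. By (D), a sequence of almost minimizers converges to a pair with $\W(\mu)\le\ell$. This pair lies in $\Ms_1$, so $\inf_\Ms\W\le\ell$. This proves \eqref{eq:minima}.
\end{proof}

\section{The energy gap}
We now prove Theorem \ref{thm:gap}. The estimate (i) compares the area saved by the holes in a surface with the area lost through the slope around them. We obtain it from a flux inequality for the outermost sheet.

Let $\Sigma\subset\{1\le|x|\le2\}$ be a smooth closed embedded surface, and let $\Pi_0:\Sigma\to\Sp$ be the radial projection. We call $\Sigma$ \emph{generic} if $\Pi_0$ has only folds and cusps as singularities, and the images of the fold curves cross each other transversally in finitely many points. By Whitney's theorem \cite{Wh55} every closed embedded $C^2$ surface in the interior of this shell is a $C^2$ limit of generic ones. Put $Z:=\Sp\setminus\Pi_0(\Sigma)$. For $\omega\notin Z$ let $e^{v(\omega)}\omega$ be the outermost point of $\Sigma$ on the ray through $\omega$. Define
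\[
Y:=\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}\ \text{ on }\Sp\setminus Z,\qquad Y:=0\ \text{ on }Z .
\]

\begin{lemma}\label{lem:flux}
If $\Sigma\subset\{1\le|x|\le1+h\}$ is generic and $h\le1$, then there is $f\ge0$ with
\[
\|f\|_{L^2(\Sp)}^2\le C\int_\Sigma|H+2x|^2\,d\Ha^2+Ch^2
\]
such that, for all Lipschitz functions $\phi\ge0$,
\begin{equation}\label{eq:flux}
\int_{\partial Z}\phi\,d\Ha^1\le-\int_{\Sp}Y\cdot\nabla\phi+\int_{\Sp}f\phi .
\end{equation}
\end{lemma}

\begin{proof}
The set $\Gamma$ of critical values of $\Pi_0$ is a finite union of arcs. Away from $\Gamma$ the field $Y$ is smooth. Outside $Z$ the outermost sheet has the unit normal $\nu=(\omega-\nabla v)/\sqrt{1+|\nabla v|^2}$. The formula for the mean curvature of a radial graph reads
\[
\dv Y=2\,\nu\cdot\omega+e^vH\cdot\nu=e^v(H+2x)\cdot\nu+2(1-e^{2v})\,\nu\cdot\omega .
\]
Let $f$ be the absolute value of this function, extended by zero to $Z$. It is bounded and satisfies the stated estimate.

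Consider an arc of $\Gamma$, away from the cusps and crossings. If the fold above it is hidden below another sheet, then $Y$ is smooth across the arc. Otherwise, on the side covered by the fold, $v$ increases like the square root of the distance from the arc. On that side $Y$ tends to the unit normal of the arc that points into this side. On the other side $|Y|\le1$, and $Y=0$ if that side belongs to $Z$. The jump term in the distributional divergence of $Y$ is therefore nonnegative, and it has density $1$ on $\partial Z$. The finitely many remaining points do not contribute, since $Y$ is bounded. Hence $\dv Y\ge\Ha^1\llcorner\partial Z-f$, which is \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}\,(i)]
Suppose that some $\Sigma\in\Ms$ has $\W(\Sigma)<32\pi+h_0$. Choose $\rho$ with $1<\rho<\min_\Sigma|x|$. After a small perturbation we may assume that $\Sigma$ is generic, with the same strict bounds, and that its area satisfies
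\begin{equation}\label{eq:areaassume}
8\pi-h_0<|\Sigma|<8\pi\rho^2 .
\end{equation}
Since $\int_\Sigma H\cdot x=-2|\Sigma|$, we have
\[
\int_\Sigma|H+2x|^2=\W(\Sigma)-8|\Sigma|+4\int_\Sigma|x|^2\le Ch_0 .
\]
So $\|f\|_{L^2}\le C\sqrt{h_0}$ in Lemma \ref{lem:flux}.

Let $Z_1,\dots,Z_m$ be the components of $Z$ and put $\ell_j:=\Ha^1(\partial Z_j)$. Their boundaries overlap in finite sets only, so \eqref{eq:flux} with $\phi=1$ gives $\sum\ell_j\le C\sqrt{h_0}$. Since $\Pi_0(\Sigma)$ is connected, each $\partial Z_j$ is connected. It thus lies in a cap of radius $\ell_j$ about some point $\omega_j$. Either $Z_j$ lies in this cap, or it contains the complement of the cap. In the second case $\Sigma$ would have diameter at most $C\sqrt{h_0}$. For small $h_0$ this contradicts
\[
2|\Sigma|=-\int_\Sigma H\cdot(x-x_0)\le\operatorname{diam}\Sigma\,\sqrt{\W(\Sigma)\,|\Sigma|},\qquad x_0\in\Sigma .
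\]
Consequently
\[
|Z|\le\pi D,\qquad\text{where }D:=\sum_j\ell_j^2 .
\]

Fix $L$ with $\log L=32\pi^2$, and let $h_0$ be so small that $L\ell_j\le1$. Define
\[
\phi_j(\omega):=\ell_j\min\Big\{\log L,\ \log^+\frac{L\ell_j}{\operatorname{dist}(\omega,\omega_j)}\Big\},\qquad\phi:=\max_j\phi_j .
\]
Taking the maximum makes the following bounds independent of how the supports overlap:
\[
\int_{\partial Z}\phi\ge D\log L,\qquad
\int|\nabla\phi|^2\le\sum_j\int|\nabla\phi_j|^2\le2\pi D\log L,\qquad
\|\phi\|_{L^2}\le\sum_j\|\phi_j\|_{L^2}\le CLD .
\]
Inserting $\phi$ in \eqref{eq:flux} yields
\[
D\log L\le\|Y\|_{L^2}\sqrt{2\pi D\log L}+CL\sqrt{h_0}\,D .
\]
For small $h_0$ the last term is at most $\frac12D\log L$. We conclude that
\[
\|Y\|_{L^2}^2\ge\frac{D\log L}{8\pi}=4\pi D\ge4|Z| .
\]
This also holds, trivially, if $Z$ is empty.

The origin lies outside $E_\Sigma$, so almost every ray that meets $\Sigma$ meets it at least twice. Since $\sqrt{1+|\nabla v|^2}\ge1+\frac12|Y|^2$, the area formula gives
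\[
\rho^{-2}|\Sigma|\ge\int_{\Sp\setminus Z}\Big(1+\sqrt{1+|\nabla v|^2}\Big)\ge8\pi-2|Z|+\tfrac12\|Y\|_{L^2}^2\ge8\pi .
\]
This contradicts \eqref{eq:areaassume}.
\end{proof}

We remark that (i) remains true, with a smaller $h_0$, for surfaces that enclose the cavity. Otherwise, letting $h_0\to0$, we would obtain a limit of mass $8\pi$ on $\Sp$ that bounds the unit ball. By the constancy theorem this limit is $\mu_*$, whose multiplicity is even.

For the two constructions below we use the map
\[
\Pi(y):=(1+y_3)\big(y',\sqrt{1-|y'|^2}\big),
\]
which sends horizontal planes to concentric spheres and satisfies $D\Pi(0)=I$.

\begin{proof}[Proof of Theorem \ref{thm:gap}\,(ii)]
For $0<s<t$ consider the surface of revolution that consists of the two graphs
\[
y_3=0\qquad\text{and}\qquad y_3=s+(t-s)\chi(|y'|/2)\qquad\text{over }\{|y'|\ge1\},
\]
joined smoothly by a rim in $\{|y'|\le1,\ 0\le y_3\le t\}$ of area $O(t)$. Its area in $\{|y'|\le2\}$ is $6\pi+O(t)$, whereas two flat discs would have area $8\pi$. We fix $t$ so small that this area is at most $7\pi$. The curvature is bounded independently of $s$.

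Take $s=\rho^2$, scale the surface by $\rho$, and apply $\Pi$ to the part over $\{|y'|\le3\rho\}$. Continue it by the spheres of radii $1$ and $1+\rho^3$. This gives an embedded sphere in $\{1\le|x|\le1+\rho\}$ with bounded Willmore energy. Its area lies between $8\pi-C\rho^2$ and $8\pi-\pi\rho^2+C\rho^3$. For small $\rho$, a dilation by a factor $1+O(\rho^2)$ larger than $1$ turns it into an element of $\Ms$. These surfaces converge to $(\emptyset,\mu_*)$, so this pair lies in $\Ms_0$. Since $\W(\mu_*)=32\pi$, part (i) shows that it does not lie in $\Ms_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}\,(iii)]
Fix $L$. All constants below may depend on it. Put $\tau:=\eps^{3/4}$. Translate the neck \eqref{eq:neck} so that its lower plane is $\{y_3=1\}$, scale it by $\tau$, and apply $\Pi$ to the part over $\{|y'|\le2L\tau\}$. Continue it by two spheres. This gives a connected surface $\Sigma_\tau\subset\{1+\tau\le|x|\le1+C\tau\}$ with
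\[
|\Sigma_\tau|=8\pi+O(\tau),\qquad\W(\Sigma_\tau)\to32\pi+\W(N_L).
\]
It has a tubular neighborhood in $\Omega$ of radius $c\tau$. Its curvature is at most $C/\tau$ on a set of area $C\tau^2$, and it is bounded elsewhere.

Let $d$ be the signed distance from $\Sigma_\tau$, positive inside, and let $q(r)=\tanh(r/\sqrt2)$ be the optimal profile. As in \cite{DMR}, we set
\[
u_\eps:=\chi\Big(\frac{|d|}{c\tau}\Big)q\Big(\frac d\eps\Big)+\Big(1-\chi\Big(\frac{|d|}{c\tau}\Big)\Big)\operatorname{sgn}d .
\]
The errors due to the cut-off are exponentially small, because $\tau/\eps=\eps^{-1/4}$. In normal coordinates the Jacobian is $1+O(|d||A|)$, and $|\Delta d|=|H|+O(|d||A|^2)$. Since $\int|A|\le C$ and $\eps^2\int|A|^4\le C\eps^2/\tau^2\to0$, we obtain
\[
u_\eps\to(\emptyset,\mu_*),\qquad\Se_\eps(u_\eps)=8\pi+O(\eps^{3/4}),\qquad\W_\eps(u_\eps)\to32\pi+\W(N_L).
\]
In particular the area penalty tends to zero.

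It remains to estimate the penalty for connectedness. The surface $\Sigma_\tau$ is covered by two pieces that overlap in the neck, in a set of area at least $c\tau^2$. Each piece is uniformly bi-Lipschitz to the unit sphere with a cap of radius $\tau$ removed. These sets are uniform extension domains. Thus on each piece $\|\phi-c_i\|_{L^{12}}\le C\|\nabla\phi\|_{L^2}$ for some constant $c_i$. Comparing on the overlap gives $|c_1-c_2|\le C\tau^{-1/6}\|\nabla\phi\|_{L^2}$. So the Poincar\'e inequality holds on $\Sigma_\tau$ with constant $C\tau^{-1/3}=C\eps^{-1/4}$.

The layer $U:=\{|u_\eps|<\lambda_1\}$ has the form $\{|d|<r_1\eps\}$ and is uniformly bi-Lipschitz to $\Sigma_\tau\times(-\eps,\eps)$. Therefore
\[
\inf_{c\in\R}\int_U|\phi-c|^2\le C\eps^{-1/4}\int_U|\nabla\phi|^2 .
\]
The measure $m:=\eps^{-1}\widetilde W(u_\eps)\,dx$ is carried by $U$, and its mass $M$ is bounded above and away from zero. Moreover $\widetilde W(\bar\lambda u_\eps)=1$ on $U$, and $\A_{u_\eps,\eps}(1)=M$.

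Suppose that $\A_{u_\eps,\eps}(\phi)\le M$. Then $\eps^{-1}\int_U(|\nabla\phi|^2+W(\phi))\le C\eps^{1/2}$. Writing $\bar\phi$ for the mean of $\phi$ with respect to $m$, we deduce
\[
\int|\phi-\bar\phi|^2dm\le C\eps^{1/4},\qquad\int|1-\phi^2|\,dm\le C\eps^{1/4}.
\]
Hence $\bar\phi^2\ge1-C\eps^{1/4}$, and $\A_{u_\eps,\eps}(\phi)\ge M|\bar\phi|\ge M-C\eps^{1/4}$. The last term of $\E_\eps(u_\eps)$ is thus at most $C\eps^{\sigma/2}$. We have shown that $\E_\eps(u_\eps)\to32\pi+\W(N_L)$, and a diagonal argument with $L\to\infty$ proves (iii).

Finally, (i), (iii) and \eqref{eq:minima} give $\inf\E_\eps\to32\pi$. By (i), every pair in $\Ms_1$ has energy at least $32\pi+h_0$. By Theorem \ref{thm:below}, no pair in $\Ms_0$ then has energy below $32\pi$. By (D), limits of minimizers of $\E_\eps$ have energy at most $32\pi$, so they do not belong to $\Ms_1$. This completes the proof of Theorem \ref{thm:gap}.
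\end{proof}

\begin{thebibliography}{99}
\bibitem{All72} W.~K. Allard, On the first variation of a varifold, \emph{Ann. of Math.} 95 (1972).
\bibitem{All86} W.~K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, \emph{Proc. Sympos. Pure Math.} 44 (1986).
\bibitem{AGP} L.~Ambrosio, M.~Gobbino and D.~Pallara, Approximation problems for curvature varifolds, \emph{J. Geom. Anal.} 8 (1998).
\bibitem{AST} G.~Anzellotti, R.~Serapioni and I.~Tamanini, Curvatures, functionals, currents, \emph{Indiana Univ. Math. J.} 39 (1990).
\bibitem{DLW} P.~W. Dondl, A.~Lemenant and S.~Wojtowytsch, Phase field models for thin elastic structures with topological constraint, \emph{Arch. Ration. Mech. Anal.} 223 (2017).
\bibitem{DMR11} P.~W. Dondl, L.~Mugnai and M.~R\"oger, Confined elastic curves, \emph{SIAM J. Appl. Math.} 71 (2011).
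\bibitem{DMR} P.~W. Dondl, L.~Mugnai and M.~R\"oger, A phase field model for the optimization of the Willmore energy in the class of connected surfaces, \emph{SIAM J. Math. Anal.} 46 (2014), 1610--1632.
\bibitem{DW} P.~W. Dondl and S.~Wojtowytsch, Uniform regularity and convergence of phase-fields for Willmore's energy, \emph{Calc. Var. Partial Differential Equations} 56 (2017).
\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{Hut} J.~E. Hutchinson, Second fundamental form for varifolds and the existence of surfaces minimising curvature, \emph{Indiana Univ. Math. J.} 35 (1986).
\bibitem{HT} J.~E. Hutchinson and Y.~Tonegawa, Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory, \emph{Calc. Var. Partial Differential Equations} 10 (2000).
\bibitem{Kap} N.~Kapouleas, Complete embedded minimal surfaces of finite total curvature, \emph{J. Differential Geom.} 47 (1997).
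\bibitem{KS} E.~Kuwert and R.~Sch\"atzle, Removability of point singularities of Willmore surfaces, \emph{Ann. of Math.} 160 (2004).
\bibitem{Men} U.~Menne, Second order rectifiability of integral varifolds of locally bounded first variation, \emph{J. Geom. Anal.} 23 (2013).
\bibitem{MR} S.~M\"uller and M.~R\"oger, Confined structures of least bending energy, \emph{J. Differential Geom.} 97 (2014), 109--139.
\bibitem{RS} M.~R\"oger and R.~Sch\"atzle, On a modified conjecture of De Giorgi, \emph{Math. Z.} 254 (2006).
\bibitem{RuSc} F.~Rupp and C.~Scharrer, Global regularity of integral 2-varifolds with square integrable mean curvature, arXiv:2404.12136.
\bibitem{Sim} L.~Simon, Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} 1 (1993).
\bibitem{Whi} B.~White, Currents and flat chains associated to varifolds, with an application to mean curvature flow, \emph{Duke Math. J.} 148 (2009).
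\bibitem{Wh55} H.~Whitney, On singularities of mappings of Euclidean spaces. I. Mappings of the plane into the plane, \emph{Ann. of Math.} 62 (1955).
\bibitem{Woj} S.~Wojtowytsch, Helfrich's energy and constrained minimisation, \emph{Commun. Math. Sci.} 15 (2017); arXiv:1608.02823.
\end{thebibliography}

\end{document}
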